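\documentclass[aps,onecolumn,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Exact resonant dynamics of an impurity in a fermionic Mott insulator with nearest-neighbor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the strong-coupling dynamics of an impurity released on an occupied site of a one-dimensional Mott insulator of spinless fermions. The impurity--bath interaction $U$ and the nearest-neighbor interaction $V$ are large compared to the tunneling energy $J$, and $U-V$ is arbitrary but fixed. The many-body problem reduces, with an error bound independent of the system size, to one particle hopping in wedges of angle $135^\circ$. We find that the initial doublon decays completely if and only if $|U-V|<[1024/(81\sqrt3)-4]J\approx3.299J$. Inside this region the number of doublons falls as $t^{-10/3}$, and at the boundary its final value jumps to $0.331$. We also obtain the joint velocity distribution of the emitted domain wall and anti-domain wall. The bound state of the impurity and the anti-domain wall inferred from earlier simulations is transient for equal tunneling energies. It is a stable decay product if and only if the impurity tunnels faster than the bath fermions.
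\end{abstract}

\maketitle

\section{Introduction}

The motion of an impurity is one of the simplest probes of a quantum many-body system. In one dimension it can depart strongly from the quasiparticle picture \cite{Zvonarev}, and it can be followed in real time in ultracold gases \cite{Catani,Fukuhara}. When the bath has crystalline order, the impurity can also emit defects of that order, which then constrain its motion.

Visuri, Giamarchi, and T\"orm\"a \cite{VGT} studied this situation for a half-filled chain with nearest-neighbor repulsion, using time-evolving block decimation (TEBD). For $U\approx V$, the doublon formed by the impurity and a bath fermion decays into a domain wall (DW, two adjacent occupied sites) and an anti-domain wall (ADW, two adjacent empty sites). They identified two types of excitations. In the first, the walls leave in opposite directions. In the second, the DW leaves and the ADW stays bound to the impurity. The decay was seen for $|U-V|\lesssim3J$, whereas their energy-conservation argument gave about $4J$, and the difference was not derived. A later study \cite{VTG} gave further numerical evidence for the bound state and an analytic model for a static barrier. To our knowledge, the mobile impurity has no analytic solution so far.

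In this article, we give such a solution at strong coupling. The configurations reached after the quench form two wedges of the square lattice. Walks in this wedge are known in combinatorics as Gessel walks \cite{KKZ,BK,MBM}. The local Green's function that we need is contained, as a series, in a theorem of Budd \cite{Budd}, and we do not claim it as new. We derive it together with the outgoing wave by a lattice Sommerfeld integral, a method developed by Shanin and Korolkov \cite{SK}. What is new is the mapping and its consequences: the exact resonance region, the decay law, the distribution of the decay products, and the condition under which the second type of excitation exists.

Section \ref{sec:model} introduces the model and the mapping. The number of doublons is calculated in Section \ref{sec:doublons}, the excitations in Section \ref{sec:excitations}, and the density correlation in Section \ref{sec:bath}. Sections \ref{sec:exp} and \ref{sec:concl} contain remarks on experiments and a summary. The proofs are completed in the Appendices. All TEBD values are quoted from Ref.~\cite{VGT}.

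\section{The model and the strong-coupling limit}
\label{sec:model}

We consider
\begin{equation}
H=-J\sum_j\left(c^\dagger_{j\uparrow}c_{j+1\uparrow}+\lambda\,c^\dagger_{j\downarrow}c_{j+1\downarrow}+\text{h.c.}\right)+UN_{\uparrow\downarrow}+VN_{\uparrow\uparrow},
\end{equation}
where $N_{\uparrow\downarrow}=\sum_jn_{j\uparrow}n_{j\downarrow}$ and $N_{\uparrow\uparrow}=\sum_jn_{j\uparrow}n_{j+1\uparrow}$. The open chain has sites $j=-M,\dots,M$ with $M$ even, and holds $M+1$ bath fermions ($\uparrow$). At $t=0$ the bath is in its ground state and one impurity ($\downarrow$) is placed at $j=0$. The model of Ref.~\cite{VGT} has $\lambda=1$, which we assume in the solution below. General $\lambda\ge0$ is treated in this section and in Section \ref{sec:bound}. We set $J=1$ and $\delta=U-V$.

For $V\to\infty$ at fixed $\delta$, the bath initially occupies the even sites. We call this state, with the impurity at $j=0$, $\ket D$. Only hops that conserve $\mathcal N=N_{\uparrow\downarrow}+N_{\uparrow\uparrow}=1$ survive. Without the impurity, this constraint defines the folded XXZ chain \cite{folded}. Let $H_{\rm eff}$ be the sum of these hops and $\delta N_{\uparrow\downarrow}$. In Appendix \ref{app:error} we show that any function $O$ of the occupation numbers on $|j|\le\ell_0$ satisfies
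\begin{equation}
\left|\langle O(t)\rangle-\bra De^{iH_{\rm eff}t}Oe^{-iH_{\rm eff}t}\ket D\right|\le C\|O\|\,\frac{(1+t)(\ell_0+t+\ln V)^2}{V}
\label{eq:error}
\end{equation}
for $V\ge V_0$ and $M\ge C(\ell_0+t+\ln V)$. The constants depend only on $\delta$ and $\lambda$, and $H_{\rm eff}$ may be taken on the infinite chain. All results below refer to $H_{\rm eff}$. By Eq.~(\ref{eq:error}), its long-time limits describe the full model for $1\ll t\ll V^{1/3}$.

From $\ket D$, the only allowed hops move the central bath fermion to the left or to the right. The two branches are mirror images, and we describe the left one. For each point of
\begin{equation}
W=\{(x,y)\in\mathbb Z^2:\ y\ge1,\ x+y\ge1\}
\end{equation}
we define a state $\ket{x,y}$. If $x\ge1$, we set $\xi=x-1$ and place the impurity at $j=0$. If $x\le0$, we set $\xi=x$ and place it at $j=1$. The block of bath fermions initially at $j=2l$, with $1-y\le l\le\xi$, is then shifted one site to the left. This puts a DW on the sites $(-2y,-2y+1)$ and an ADW on $(2\xi,2\xi+1)$. Some examples, with the impurity site underlined, are
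\begin{equation*}
\begin{array}{r|ccccccccc}
j&-4&-3&-2&-1&0&1&2&3&4\\ \hline
\ket D&1&0&1&0&\underline1&0&1&0&1\\
\ket{2,1}&1&0&1&1&\underline0&1&0&0&1\\
\ket{1,1}&1&0&1&1&\underline0&0&1&0&1\\
\ket{0,1}&1&0&1&1&0&\underline0&1&0&1\\
\ket{-1,2}&1&1&0&0&1&\underline0&1&0&1
\end{array}
\end{equation*}

The allowed hops out of $\ket{x,y}$ are as follows. A bath hop that does not lengthen or shorten the block at one of its ends raises $N_{\uparrow\uparrow}$ and is forbidden. A change of the block is allowed if the block stays nonempty and the fermion does not land on the impurity. It changes $x$ or $y$ by one. Emptying the block is allowed only if the fermion does land on the impurity, which is the hop $\ket{1,1}\to\ket D$. Finally, the impurity can hop only inside the ADW, which connects $x=0$ and $x=1$. This is exactly the bond that the bath hops do not provide.

Nearest-neighbor hops on an open chain carry no fermionic signs. After multiplying $\ket{x,y}$ by $(-1)^{x+y+1}$, we therefore have
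\begin{equation}
H_{\rm eff}=\delta\ket D\!\bra D+\sum_{\text{two branches}}\left(A+\ket D\!\bra{1,1}+\ket{1,1}\!\bra D\right).
\label{eq:Heff}
\end{equation}
Here $A$ is the nearest-neighbor hopping matrix of $W$. Its entries are $\lambda$ on the bonds between $x=0$ and $x=1$, and $1$ on all other bonds. For $\lambda=1$ it describes a free particle in a $135^\circ$ wedge with hard walls.

\section{The time evolution of the number of doublons}
\label{sec:doublons}

\subsection{The self-energy}

The number of doublons is $\langle N_{\uparrow\downarrow}(t)\rangle=|d(t)|^2$, where $d(t)=\bra De^{-iH_{\rm eff}t}\ket D$. Eliminating the two wedges gives
\begin{equation}
\hat d(z)=\bra D(z-H_{\rm eff})^{-1}\ket D=\frac1{f(z)-\delta},\qquad f(z)=z-2G(z),
\label{eq:dhat}
\end{equation}
with $G(z)=\bra{1,1}(z-A)^{-1}\ket{1,1}$. In Appendix \ref{app:green} we show that $f$ is the algebraic function
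\begin{equation}
z=\frac{16\,m^{3/2}}{(m-1)^{1/2}(m+3)^{3/2}},\qquad
f=z\left[\frac{8(m+1)^4}{m^{3/2}(m+3)^3}-1\right].
\label{eq:param}
\end{equation}
The interval $1<m\le3$ covers $\infty>z\ge4$. Other values follow by analytic continuation, and $f$ is odd. As a check, Eq.~(\ref{eq:param}) gives $G=z^{-1}+3z^{-3}+19z^{-5}+158z^{-7}+\cdots$. These coefficients are the numbers of closed walks from $(1,1)$ of lengths $0$, $2$, $4$, and $6$.

For $-4<E<4$, $f(E+i0)$ is continuous and has a strictly positive imaginary part (Appendix \ref{app:green}). The spectral measure of $\ket D$ in this interval therefore has the density
\begin{equation}
\rho(E)=\frac1\pi\frac{\operatorname{Im}f(E+i0)}{|f(E+i0)-\delta|^2}.
\label{eq:rho}
\end{equation}

\subsection{The resonance region}

The doublon decays completely unless $\hat d$ has a pole at real $|z|\ge4$. Since $f'=1-2G'\ge1$ there, a pole exists if and only if $|\delta|\ge f(4)$, and it is unique. Setting $m=3$, we find that the resonance region is
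\begin{equation}
|U-V|<\delta_c=\left(\frac{1024}{81\sqrt3}-4\right)J\approx3.2988\,J.
\label{eq:threshold}
\end{equation}
The two-wall continuum does have half-width $4J$. However, the coupling to it pushes the doublon level outward by $2G(4)\approx0.70J$, so the level leaves the continuum at a smaller detuning.

The weight of the pole is $Z=1/f'$. The logarithmic derivatives with respect to $m$ of $z$ and of $f+z$ are $-(m-3)^2/[2m(m-1)(m+3)]$ and $-(m-3)^2/[(m^2-1)(m+3)]$. Using these and the Riemann--Lebesgue lemma, we obtain for $|\delta|\ge\delta_c$
\begin{equation}
\lim_{t\to\infty}\langle N_{\uparrow\downarrow}(t)\rangle=Z^2,\qquad
\frac1Z=\frac{16(m+1)^3}{\sqrt m\,(m+3)^3}-1,
\label{eq:plateau}
\end{equation}
where $m\in(1,3]$ solves $f=|\delta|$. For $|\delta|<\delta_c$ we set $Z=0$. The weight does not vanish at the threshold, where $1/Z_c=128/(27\sqrt3)-1$. The final number of doublons thus jumps from zero to $Z_c^2\approx0.331$.

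These results account for the TEBD data at $V=100J$. There, the decay was nearly complete for $|\delta|\le2.5$ and slow for $|\delta|=3$, while for $|\delta|=3.5$ the number of doublons saturated at roughly $0.5$. For $|\delta|=3.5$, Eqs.~(\ref{eq:param}) and (\ref{eq:plateau}) give $m\approx1.7325$ and $Z^2\approx0.557$.

\subsection{Decay inside the resonance region}

Expanding Eq.~(\ref{eq:param}) around $m=3$ gives $z/4-1\simeq(3-m)^3/216$ and
\begin{equation}
f(z)=\delta_c+\frac{z-4}{Z_c}-\frac{64}{9\sqrt3}\left(\frac z4-1\right)^{4/3}+\cdots.
\label{eq:edge}
\end{equation}
Just inside the threshold, $\rho$ therefore has a Lorentzian peak of weight $Z_c$. To leading order in $\delta_c-|\delta|$, its full width is
\begin{equation}
\gamma=\frac{64}9Z_c^{7/3}\left(\frac{\delta_c-|\delta|}4\right)^{4/3}\approx0.31\,(\delta_c-|\delta|)^{4/3}.
\end{equation}
This gives lifetimes of about $16/J$ at $|\delta|=3$ and $70/J$ at $|\delta|=3.2$. In Ref.~\cite{VGT}, the walls reach the ends of the chain at $t\approx10/J$. It is therefore expected that the end of visible decay, bracketed there by $2.5\le|\delta|\le3.2$, lies below $\delta_c$.

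The final stage of the decay is set by the center of the band. For $z=is$ and $s\to0^+$, Eq.~(\ref{eq:param}) gives $m\simeq3(s/16)^{2/3}$ and
\begin{equation}
f(is)=iF_0\left[1+9(s/16)^{2/3}\right]+is+O(s^{4/3}),\qquad F_0=\frac{128}{81\sqrt3}.
\label{eq:center}
\end{equation}
The Laplace transform of $d(t)$ is $i\hat d(is)$. Its leading nonanalytic term is $9F_0(s/16)^{2/3}/(iF_0-\delta)^2$. For $|\delta|<\delta_c$, $\hat d$ is bounded near the real axis and continues analytically across it except at $z=0$ and $z=\pm4$. We lower the inversion contour around cuts at these three points and apply Watson's lemma. The $s^{2/3}$ term contributes $t^{-5/3}/\Gamma(-2/3)$ times its coefficient. All other terms, including those from Eq.~(\ref{eq:edge}), are $O(t^{-7/3})$. Hence
\begin{equation}
\langle N_{\uparrow\downarrow}(t)\rangle=\left[\frac{6F_0}{16^{2/3}\,\Gamma(1/3)\,(F_0^2+\delta^2)}\right]^2t^{-10/3}\left[1+O(t^{-2/3})\right].
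\end{equation}
A band-center branch point also controls the late decay of an emitter coupled to the full square lattice \cite{GTC}. Here the exponent is changed by the corner of the wedge.

\section{Excitations in the bath}
\label{sec:excitations}

\subsection{Velocities of the walls}

As $t\to\infty$, the pair $(x/t,y/t)$ converges in distribution to a random velocity $(v_x,v_y)$. In the left branch, the ADW and the DW move at $2v_x$ and $-2v_y$ sites per unit time. The velocity is zero with probability $Z$. The remaining weight is described by the energy $E\in(-4,4)$ and an angle $\theta\in(0,3\pi/4)$. We define
\begin{equation}
\mu'=\frac{|E|}4,\qquad\mu=\sqrt{1-\mu'^2},\qquad\tau_0=\frac{\pi K(\mu')}{2K(\mu)},\qquad\tau=\tau_0-\frac{i\pi}2,
\label{eq:mu}
\end{equation}
where $K$ is the complete elliptic integral as a function of the modulus, and
\begin{equation}
S(\theta)=-\frac{32}9\sum_{n\ge1}\frac{n\sin(\pi n/3)}{\sinh(4n\tau/3)}\,\sin\frac{4n\theta}3.
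\label{eq:S}
\end{equation}
In Appendix \ref{app:out} we show that the distribution, summed over the two branches, is
\begin{equation}
\rho(E)\,dE\;\frac{|S(\theta)|^2\,d\theta}{\int_0^{3\pi/4}|S|^2\,d\theta'},\qquad
v_x=2\mu(\cn w-\mu'\sd w),\quad v_y=2\mu(\cn w+\mu'\sd w).
\label{eq:law}
\end{equation}
The Jacobi functions have modulus $\mu$ and argument $w=2K(\mu)(\theta-\pi/4)/\pi$. The detuning enters only through $\rho$.

\subsection{Excitation processes}

The sign of $v_x$ separates two outcomes. For $\theta<\pi/2$, the walls leave in opposite directions and the impurity stays at $j=0$. This is the first type of excitation of Ref.~\cite{VGT}, and its probability is
\begin{equation}
P=\int_{-4}^4\rho(E)R(E)\,dE,\qquad R(E)=\frac{\int_0^{\pi/2}|S|^2\,d\theta}{\int_0^{3\pi/4}|S|^2\,d\theta}.
\label{eq:P}
\end{equation}
For $\theta>\pi/2$, the ADW follows the DW and the impurity is left on a neighboring site. This process, configuration 2(a) of Ref.~\cite{VGT}, has probability $1-Z-P$.

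There is no third outcome. The distribution (\ref{eq:law}) gives no weight to $v_x=0$, so the probability that the DW escapes while the ADW remains near the impurity tends to zero. The central maximum of the ADW density seen at $t=6/J$ in Ref.~\cite{VTG} is thus transient in the strong-coupling limit. The reason can be read from Eq.~(\ref{eq:Heff}). The hop of the impurity within the ADW is one bond of a uniform chain in $x$, and the ADW can leave through either end of that bond.

Inside the resonance region, the impurity densities tend to
\begin{equation}
\langle n_{0\downarrow}\rangle\to P,\qquad\langle n_{\pm1\downarrow}\rangle\to\frac{1-P}2.
\end{equation}
At the band edges only the first term of Eq.~(\ref{eq:S}) survives, and $R=2/3+\sqrt3/(4\pi)\approx0.80$. The first terms of the series give $R\approx0.53$, $0.59$, $0.67$, and $0.74$ at $|E|=0.5$, $1$, $2$, and $3$. A coarse quadrature of Eq.~(\ref{eq:P}) by hand then gives the estimate $P\approx0.6$ at $U=V$. It corresponds to $\langle n_{\pm1\downarrow}\rangle\approx0.2$, which is the TEBD value.

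\subsection{Condition for a bound state}
\label{sec:bound}

The second type of excitation can be stabilized by changing $\lambda$. Let $\Pi_\ell$ project on the states with $x\in\{0,1\}$ and $y>\ell$. In these states the impurity is inside the ADW and the DW is far away. We define the yield of the excitation as
\begin{equation}
P_b=\lim_{\ell\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\langle\Pi_\ell(t)\rangle\,dt.
\end{equation}
In Appendix \ref{app:lambda} we prove that, for every $\delta$,
\begin{equation}
P_b=0\quad\text{for }0\le\lambda\le1,\qquad P_b>0\quad\text{for }\lambda>1.
\label{eq:criterion}
\end{equation}
For $\lambda>1$, the strong bond binds the relative motion of the ADW and the impurity, with amplitude proportional to $\lambda^{-|x-1/2|}$ and energy $\lambda+1/\lambda$. The model of Refs.~\cite{VGT,VTG} lies exactly at the point where this state disappears.

\section{The time evolution of the bath}
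\label{sec:bath}

The correlation studied in Ref.~\cite{VGT} is $\langle\Delta n_{i\uparrow}\Delta n_{-i\uparrow}\rangle$, with $\Delta n_{j\uparrow}=n_{j\uparrow}-\langle n_{j\uparrow}(0)\rangle$. In the state $\ket{x,y}$, $\Delta n_{j\uparrow}$ equals $(-1)^{j+1}$ for $1-2y\le j\le2\xi$ and vanishes elsewhere. For $i\ge1$, the correlation is therefore the probability that $2y-1\ge i$ and $2x-2\ge i$. Inside the resonance region, and for $t\to\infty$ with $i/t\to c$,
\begin{equation}
\langle\Delta n_{i\uparrow}\Delta n_{-i\uparrow}\rangle\to\operatorname{Prob}\left[2\min(v_x,v_y)>c\right].
\end{equation}
At fixed $i$ the limit is $P$. The plateau of the correlation and the final impurity density at the center are thus the same number. At finite times, the correlation at $i=1$ is smaller than $\langle n_{0\downarrow}\rangle$ by the weight of $\ket D$ and of the states with $x=1$. This is consistent with the TEBD value of about $0.5$.

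\section{Experimental realization}
\label{sec:exp}

Fermions with strong nearest-neighbor interactions have been realized by Rydberg dressing \cite{Bakr}, and Ref.~\cite{VGT} estimates that magnetic atoms can reach $V\approx10J$. The quantities calculated here require only site-resolved densities. A state-dependent lattice would change $\lambda$ and allow a test of Eq.~(\ref{eq:criterion}).

We have not calculated the corrections in $J/V$, which can be significant at $V\approx10J$. They also let the impurity move by superexchange on a time scale of order $V/J^2$. Our long-time results do not apply on that scale.

\section{Conclusions}
\label{sec:concl}

We have solved the resonant impurity quench of Ref.~\cite{VGT} at strong coupling. The empirical half-width $3J$ of the resonance region is replaced by the exact value in Eq.~(\ref{eq:threshold}). The solution also gives the saturation value, the decay law, and the probabilities of all final outcomes. For equal tunneling energies both walls escape, either in opposite directions or in the same direction. A stable bound state of the impurity and the ADW is produced only by an impurity lighter than the bath particles.

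\appendix

\section{Error of the strong-coupling limit}
\label{app:error}

A Jordan--Wigner transformation for each species turns the model into a spin chain with local terms. We take $\|O\|=1$, and $C$ denotes constants independent of $M$, $V$, $t$, and $\ell_0$.

\emph{The initial state.} We add empty sites at $\pm(M+1)$. For each bond $b$, we set $s_b=1$ if its two bath occupations are equal and $s_b=0$ otherwise. With $M+1$ fermions, there are as many empty bonds as doubly filled ones, so $N_{\uparrow\uparrow}=\frac12\sum_bs_b$. A hop across $b$ requires $s_b=0$ and flips $s_{b\pm1}$. In this sector the bath Hamiltonian divided by $V$ is therefore
\begin{equation}
\tfrac12\sum_bs_b-g\sum_b\sigma^x_{b-1}(1-s_b)\sigma^x_{b+1},\qquad g=1/V.
\label{eq:dual}
\end{equation}
This is the Kramers--Wannier form also used in Ref.~\cite{VTG}. A chain of decoupled gapped spins keeps a unique ground state, and a gap bounded below independently of its length, under sufficiently weak finite-range perturbations \cite{FP}. This applies to Eq.~(\ref{eq:dual}) for $0\le g\le1/V_0$.

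The bath Fock space is the sector with $\sum_bs_b$ even, and on it Eq.~(\ref{eq:dual}) is local in the original occupations. By continuity in $g$, the ground state lies in this sector and has $M+1$ fermions. Along a uniformly gapped path, the ground state evolves under a generator whose terms are quasilocal and bounded in proportion to the derivatives of the local terms \cite{BMNS}. An operator of norm one on $\ell$ consecutive sites therefore changes its expectation value by at most $C\ell/V$ between $g=0$ and $g=1/V$.

\emph{Truncation.} The interaction terms commute with each other. In their interaction picture, each hopping term acts on at most four consecutive sites and keeps its norm. The Lieb--Robinson bound \cite{LR} thus holds with constants independent of $U$ and $V$, for both $H$ and $H_{\rm eff}$. We may delete all hops outside $|j|\le\ell$, with $\ell=C(\ell_0+t+\ln V)$, at a cost $C/V$. The evolved observable is then supported on $|j|\le\ell+1$, and the initial state can be replaced by $\ket D$ at a cost $C\ell/V$.

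\emph{Averaging.} In the interaction picture of $V\mathcal N$ alone, $O$ is unchanged. The truncated Hamiltonian is $H_{\rm eff}+\dot B(t)$, where $\dot B=\sum_{0<|n|\le2}e^{inVt}H_n$ and $H_n$ collects the hops that change $\mathcal N$ by $n$. With $B(0)=0$ we have $\|B\|\le C\ell/V$, and both Hamiltonians have norm at most $C\ell$. We insert $\dot B$ into the Duhamel formula for the difference of the two propagators and integrate by parts. The difference has norm at most $C\ell(1+t\ell)/V$. Adding the three errors gives Eq.~(\ref{eq:error}).

\section{Green's function of the wedge}
\label{app:green}

\subsection{Plane waves}

We first take $z>4$ and define
\begin{equation}
\kappa'=\frac4z,\quad\kappa=\sqrt{1-\kappa'^2},\quad K=K(\kappa),\quad K'=K(\kappa'),\quad\tau=\frac{\pi K'}{2K},\quad\beta=\frac{4K}{\pi z}.
\end{equation}
With Jacobi functions of modulus $\kappa$ and argument $u=2K(\theta-\pi/4)/\pi$, let
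\begin{equation}
a=\frac{\dn u-\kappa\cn u}{\kappa'},\qquad b=\frac{1+\kappa\sn u}{\dn u},\qquad X=ab,\qquad Y=a/b.
\end{equation}
Changing the sign of $\kappa$ inverts $a$ and $b$. Hence $X+X^{-1}+Y+Y^{-1}=(a+a^{-1})(b+b^{-1})=z$, and $X^xY^y$ solves the free lattice equation. The functions $X(\theta)$ and $Y(\theta)$ are elliptic of degree two with periods $2\pi$ and $2i\tau$. The standard shift and derivative formulas give
\begin{gather}
(X,Y)(-\theta)=(X,Y^{-1}),\qquad(X,Y)(\pi-\theta)=(X^{-1},Y),\qquad(X,Y)(\tfrac{3\pi}2-\theta)=(Y^{-1},X^{-1}),
\label{eq:refl}\\
\frac{d\ln X}{d\theta}=\beta\,(Y^{-1}-Y).
\label{eq:dX}
\end{gather}

In the strip $0\le\operatorname{Re}\theta\le\pi$, modulo $2i\tau$, zeros and poles occur only at $\theta_0=\pi/4+i\tau$ and $\theta_1=3\pi/4+i\tau$. The function $X^xY^y$ has order $x+y$ at $\theta_0$ and $y-x$ at $\theta_1$. Near $u=iK'+\epsilon$ we have $a=i\kappa'\epsilon/2+O(\epsilon^3)$ and $b=i[1+\epsilon+O(\epsilon^2)]$. Moreover, $b(u+K)=1/a(u)$. With $\zeta$ the displacement in $\theta$, it follows that
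\begin{equation}
X=-\beta\zeta+O(\zeta^2),\quad\frac XY=-1-\beta z\zeta+O(\zeta^2)\quad\text{at }\theta_0;\qquad
\frac XY=-\frac1{\beta^2\zeta^2}+O(1)\quad\text{at }\theta_1.
\label{eq:local}
\end{equation}

Let $\mathcal C_\phi$ be the upward loop $\operatorname{Re}\theta=\phi$ on the cylinder $\theta$ mod $2i\tau$. By Eq.~(\ref{eq:refl}) and the values on the real axis, $|X|=1$ and $0<Y<1$ on $\mathcal C_{\pi/2}$. Likewise, $|Y|=1$ and $0<X<1$ on $\mathcal C_0$.

\subsection{The Sommerfeld integral}

Let $\wp$ be the Weierstrass function with periods $3\pi/2$ and $2i\tau$, and set
\begin{equation}
S(\theta)=\wp(\theta-\theta_0)-\wp(\theta+\theta_0),\qquad I_\phi(x,y)=\oint_{\mathcal C_\phi}\frac{d\theta}{2\pi i}\,X^xY^yS.
\end{equation}
The Fourier series of $S$ on the real axis is Eq.~(\ref{eq:S}). The function $S$ is odd about $0$ and about $3\pi/4$. Its only pole in the strip is at $\theta_0$, where $S=\zeta^{-2}+O(1)$. We claim that
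\begin{equation}
\psi(x,y;z)\equiv\bra{x,y}(z-A)^{-1}\ket{1,1}=-I_{\pi/2}(x,y)/\beta.
\label{eq:somm}
\end{equation}

The right side solves the free equation on all of $\mathbb Z^2$, so we examine the boundary of $W$. For $y\ge x$, the loop can be moved across $\theta_1$, and the third reflection gives
\begin{equation}
I_{\pi/2}(x,y)=-I_{\pi/2}(-y,-x).
\label{eq:anti}
\end{equation}
Thus $I_{\pi/2}$ vanishes on the diagonal boundary, including at $(0,0)$. The first reflection gives $I_0(x,0)=0$, so $I_{\pi/2}(x,0)=\Res_{\theta_0}X^xS$. This residue is zero for $x\ge2$ and $-\beta$ for $x=1$. The right side of Eq.~(\ref{eq:somm}) therefore vanishes on the whole boundary except at $(1,0)$, where it equals one. That value is a unit source at $(1,1)$. The integral decays exponentially in $y$ when evaluated on $\mathcal C_{\pi/2}$. For $x+y\ge2$ it can also be evaluated on $\mathcal C_0$, where it decays exponentially in $x$. It is thus square summable on $W$, which proves Eq.~(\ref{eq:somm}).

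To find $G$, we use $I_{\pi/2}(1,1)=I_0(1,1)=-I_0(1,-1)$. Let $r_0$ and $r_1$ be the residues of $XS/Y$ at $\theta_0$ and $\theta_1$. The third reflection gives $I_\pi(1,-1)=-I_{\pi/2}(1,-1)$, so $I_{\pi/2}(1,-1)=-r_1/2$ and $I_0(1,-1)=-r_0-r_1/2$. From Eq.~(\ref{eq:local}), $S(\theta_1)=0$, and $S'(\theta_1)=2\wp'(\pi/2)$, we get $r_0=-\beta z$ and $r_1=-2\wp'(\pi/2)/\beta^2$. Hence
\begin{equation}
G=z+\frac{\wp'(\pi/2)}{\beta^3}.
\label{eq:G}
\end{equation}

\subsection{Algebraic form}

Expanding $\wp$ in hyperbolic functions, with $Q=e^{-\pi K/K'}$ and $\mathcal K=2K'/\pi$, turns Eq.~(\ref{eq:G}) into
\begin{equation}
G=z-\frac{z^3}{\mathcal K^3}\Lambda,\qquad
\Lambda=\sum_{n\ge1}\frac{n^2Q^n}{1+Q^n+Q^{2n}}=Q\prod_{n\ge1}\frac{(1-Q^{3n})^9}{(1-Q^n)^3}.
\end{equation}
The product formula is a classical cubic identity \cite{Cooper}. Let $\alpha=16/z^2$ and $\alpha_3$ be the squared moduli of the nomes $Q$ and $Q^3$, and let $m=\mathcal K(Q)/\mathcal K(Q^3)$. We use the evaluation \cite{Berndt}
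\begin{equation}
\prod_{n\ge1}(1-Q^n)=2^{-1/6}\mathcal K^{1/2}(1-\alpha)^{1/6}(\alpha/Q)^{1/24}
\end{equation}
and the modular equations of degree three \cite{Berndt},
\begin{equation}
\alpha=\frac{(m-1)(m+3)^3}{16m^3},\qquad
\left(\frac{\alpha_3^3}\alpha\right)^{1/8}=\frac{m-1}2,\qquad
\left[\frac{(1-\alpha_3)^3}{1-\alpha}\right]^{1/8}=\frac{m+1}2.
\end{equation}
They give $\Lambda/\mathcal K^3=(m-1)(m+1)^4/(64m^{9/2})$, and Eq.~(\ref{eq:param}) follows. The same parameter appears in the enumeration of Gessel walks \cite{MBM}.

\subsection{Values in the band}

For $\operatorname{Re}z>0$ and $z\notin(0,4]$, $\kappa^2$ avoids the cuts of $K$ and $K'$. The formulas above therefore continue analytically, with $\operatorname{Re}\tau>0$. At $z=E+i0$ with $0<E<4$, we have $\kappa=i\mu/\mu'$, $K=\mu'K(\mu)$, and $K'=\mu'[K(\mu')-iK(\mu)]$. Thus $\beta=K(\mu)/\pi$ is real, and $\tau$ takes the value in Eq.~(\ref{eq:mu}). The trigonometric expansion of $\wp$ gives
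\begin{equation}
f=-z+\frac{F_0}{\beta^3}\left[1-9\sum_{n\ge1}\frac{\chi(n)\,n^2}{e^{8n\tau/3}-1}\right],
\end{equation}
where $\chi(n)=0,1,-1$ for $n\equiv0,1,2$ mod $3$. With $r=e^{-8\tau_0/3}$, we obtain
\begin{equation}
\operatorname{Im}f(E+i0)=\frac{64}{9\beta^3}\sum_{3\nmid n}\frac{n^2r^n}{1+r^n+r^{2n}}=\frac1{2\pi\beta^3}\int_0^{3\pi/4}|S|^2\,d\theta>0.
\label{eq:flux}
\end{equation}
The second equality is Parseval's identity for Eq.~(\ref{eq:S}), since $4|\sinh(4n\tau/3)|^2=r^{-n}+1+r^n$ for $3\nmid n$. Negative energies follow from $f(-\bar z)=-\overline{f(z)}$. At $E=0$, Eq.~(\ref{eq:center}) gives $f=iF_0$.

\section{The outgoing state}
\label{app:out}

Let $\varphi(x,y,t)$ be the wave function in one wedge. We extend it to the half-plane $y\ge1$ by the antisymmetry (\ref{eq:anti}) and define the unitary transform
\begin{equation}
\hat\varphi(p,q,t)=\frac1\pi\sum_{x,\,y\ge1}e^{-ipx}\sin(qy)\,\varphi(x,y,t),\qquad|p|\le\pi,\quad0<q<\pi.
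\end{equation}
Free hopping on the half-plane has energy $\varepsilon=2\cos p+2\cos q$ and outgoing velocity $(-2\sin p,2\sin q)$. Let $\mathcal M$ be the set of momenta with $\varepsilon\ne0$ whose velocity points into the open wedge.

\emph{Existence of the limit.} Take $h(p,q)$ smooth and compactly supported in $\mathcal M$, and let $h_t$ be its free evolution. By nonstationary phase, the norm of $h_t$ outside $W$ or near its boundary decays faster than any power of $t$. Its restriction to $W$ thus solves the Schr\"odinger equation of $H_{\rm eff}$ up to an error integrable in time. It follows that $\langle h_t|\varphi(t)\rangle$ converges, which is Cook's argument \cite{RS}. The limit equals the Abel limit, which we now compute.

\emph{Its value.} Since $X$ is even and of degree two, $X=e^{ip}$ covers the unit circle once along $\mathcal C_{\pi/2}$. Equations (\ref{eq:dX}) and (\ref{eq:somm}) then give, on the whole half-plane,
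\begin{equation}
\psi(x,y;z)=\int_{-\pi}^\pi\frac{dp}{2\pi}\,e^{ipx}Y^y\sigma(p,z),\qquad\sigma=\frac{S(\theta)}{\beta^2(Y-Y^{-1})}.
\end{equation}
Summing over $y$ gives $\hat\psi=\sigma\sin q/[\pi(z-\varepsilon)]$. This identity continues in $z$, with $|Y|<1$ and with $\theta(p,z)$ following continuously. The continuation is possible because the derivative (\ref{eq:dX}) does not vanish, and $\theta(0,z)=\pi/2$ for all $z$.

At $z=E+i0$ with $0<E<4$, the imaginary-modulus transformation gives $a=(\mu'-i\mu\cn w)/\dn w$ and $b=\dn w+i\mu\sn w$, now with modulus $\mu$. The real interval $0<\theta<\pi$ therefore parametrizes the arc $\varepsilon(p,q)=E$, with $X=e^{ip}$ and $Y=e^{-iq}$. By continuity from $p=0$, this is the branch reached by the continuation. The velocities are those in Eq.~(\ref{eq:law}). Since $v_x+v_y=4\mu\cn w$, the part of the arc in $\mathcal M$ is $0<\theta<3\pi/4$.

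The wedge component of $(z-H_{\rm eff})^{-1}\ket D$ is $\psi\,\hat d$. Consequently, as $\eta\to0^+$,
\begin{equation}
\eta\int_0^\infty e^{-\eta t}e^{i\varepsilon t}\hat\varphi\,dt=\frac{\sin q}\pi\,\sigma(p,\varepsilon+i\eta)\,\hat d(\varepsilon+i\eta)\;\to\;\Phi(p,q)=\frac{iS(\theta)\,\hat d(E+i0)}{2\pi\beta^2}.
\end{equation}
The convergence is uniform on compact subsets of $\mathcal M$ with $\varepsilon>0$. For $\varepsilon<0$ we combine complex conjugation with the sublattice sign $(-1)^{x+y}$. This reverses $E$ and $\delta$ and leaves positions unchanged. We conclude that $\langle h_t|\varphi(t)\rangle\to\langle h|\Phi\rangle$.

\emph{Completeness.} Equation (\ref{eq:dX}) gives $dp\,dq=\beta\,dE\,d\theta$. By Eq.~(\ref{eq:flux}), the measure $2|\Phi|^2dp\,dq$ of the two branches is exactly the measure in Eq.~(\ref{eq:law}). Its total mass is $\int\rho\,dE=1-Z$, which is the squared norm of the continuum component of $\ket D$. The bound component has vanishing overlap with $h_t$ as $t\to\infty$. Letting $h$ approach $\Phi$ in both branches, we find that the continuum component approaches the free evolution of $\Phi$ in norm. For free evolution, position divided by time converges in distribution to the group velocity. This proves Eq.~(\ref{eq:law}).

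\section{Unequal tunneling energies}
\label{app:lambda}

Let $h_\lambda$ be the hopping matrix of the chain $x\in\mathbb Z$, with weight $\lambda$ on the bond $(0,1)$. Away from the boundary of $W$, $A$ is the sum of $h_\lambda$ and free hopping in $y$.

\subsection{The case $\lambda\le1$}

Here $\|h_\lambda\|\le2$, and no nonzero solution with energy in $[-2,2]$ is square summable. Thus $h_\lambda$ has no eigenvalues. Let $\Pi'$ project on $x\in\{0,1\}$. By the RAGE theorem \cite{RS}, the average of $e^{ih_\lambda s}\Pi'e^{-ih_\lambda s}$ over $0\le s\le T_0$ tends to zero in norm as $T_0\to\infty$.

For fixed $T_0$, the evolutions of $\Pi_\ell$ under $H_{\rm eff}$ and under the separable Hamiltonian have Taylor series that agree up to an order growing with $\ell$. Their difference therefore tends to zero in norm as $\ell\to\infty$. Since $\Pi_\ell\le\Pi'$, the average of $\Pi_\ell$ over any time interval of length $T_0$ is arbitrarily small once $T_0$, and then $\ell$, are large. Hence $P_b=0$. The same proof applies to any finite range of $x$.

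\subsection{The case $\lambda>1$}

Let $\nu$ be the spectral measure of $\ket{1,1}$ for $A$. We first show that $\nu$ has weight above $4$. The wedge contains arbitrarily large squares centered on the strong bonds, so $\|A\|\ge2+\lambda+1/\lambda>4$. Because $W$ is connected and the entries of $A$ are nonnegative, $\bra{x,y}A^{2n}\ket{x,y}$ has the same exponential growth rate at all sites. The support of $\nu$, which is symmetric, thus reaches $\|A\|$.

Next we show that $\nu$ is absolutely continuous, by a positive-commutator argument of Kato--Putnam type \cite{RS}. Let $\varphi=e^{-iAt}\ket{1,1}$, extended by zero, and let $(v\varphi)(x,y)=i[\varphi(x,y+1)-\varphi(x,y-1)]$. The operator $v$ commutes with the hopping on the full plane, so only the boundary contributes to the rate of change of $\langle v\rangle$. With $\varphi_y=\varphi(1-y,y)$, this rate is
\begin{equation}
\frac{d\langle v\rangle}{dt}=2\sum_{x\ge1}|\varphi(x,1)|^2+|\varphi_1|^2+\sum_{y\ge1}|\varphi_y+\varphi_{y+1}|^2.
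\end{equation}
Since $\|v\|\le2$, we have $\int|\varphi(1,1)|^2dt<\infty$. The measure $\nu$ therefore has a density $\nu'$.

By Eq.~(\ref{eq:dhat}), the absolutely continuous spectral density of $\ket D$ is $2\nu'(E)|\hat d(E+i0)|^2$. It is positive almost everywhere on the set where $\nu'>0$. For some $\epsilon>0$, $\ket D$ thus has a nonzero absolutely continuous component $\ket{D_+}$ with energies above $4+\epsilon$. On the other hand, for every $\ell$,
\begin{equation}
H_{\rm eff}\le4+(\lambda-1)\Pi_\ell+B_\ell,
\end{equation}
where $B_\ell$ has finite rank. Its expectation value in $\ket{D_+(t)}$ tends to zero, so
\begin{equation}
\liminf_{t\to\infty}\bra{D_+(t)}\Pi_\ell\ket{D_+(t)}\ge\frac{\epsilon\,\|D_+\|^2}{\lambda-1}.
\end{equation}

It remains to include $\ket D-\ket{D_+}$. Its diagonal contribution to $\langle\Pi_\ell\rangle$ is nonnegative. Its spectral measure and that of $\ket{D_+}$ are mutually singular, so the two vectors can be approximated in norm by vectors with disjoint compact spectral supports. The block of $\Pi_\ell$ between two such spectral subspaces is the commutator of $H_{\rm eff}$ with a bounded operator \cite{BR}, and its time average is $O(1/T)$. The cross terms therefore average to zero, and $P_b\ge\epsilon\|D_+\|^2/(\lambda-1)>0$.

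\end{document}
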